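# Elementwise error and the exact order of risk of total variation denoising in every dimension d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an elementwise error bound for total variation (TV) denoising on $d$-dimensional grids. In mean square, it holds for every regularization parameter and contains no logarithm of the sample size. We deduce the worst-case risk of optimally tuned TV denoising, up to constants, for signals on $N$ vertices that are constant on $k$ boxes of bounded aspect ratio. In units of the noise variance, it is $(k/N)^{3/4}$ for $d=2$, $(k/N)^{2/3}\log^{3/2}(eN/k)$ for $d=3$, and $(k/N)^{2/d}\log(eN/k)$ for $d\ge4$. The lower bounds hold even when an oracle chooses the parameter after seeing the data. In the plane, we also find the exact logarithmic factor in the error near a corner.

## 1. Introduction

Fix $d\ge2$ and observe $y=\theta+\varepsilon$ on $[n]^d$. Put $N=n^d$ and

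$$\hat\theta^\lambda=\arg\min_x\Big\{\tfrac12\|y-x\|_2^2+\lambda\,\mathrm{TV}(x)\Big\},\qquad \mathrm{TV}(x)=\sum_{\{v,w\}:\,v\sim w}|x_v-x_w|.$$

Write $\Delta=\Delta^\lambda=\hat\theta^\lambda-\theta$ and $L(x)=1+\log x$. Positive constants $c,C,C_0,\dots$ depend only on $d$. Our upper bounds assume only that

$$\mathbb E\exp\langle a,\varepsilon\rangle\le \exp(\sigma^2\|a\|_2^2/2)\quad\text{for all }a. \tag{1}$$

"Gaussian noise" means independent $N(0,\sigma^2)$ entries.

Suppose $\theta$ is constant on an axis-parallel box $R$ with shortest side $m$, and let $p\in R$. In each direction, measure the distance from $p$ to the nearer face of $R$, with boundary vertices at distance one. Sort these distances as $r_1\ge\dots\ge r_d$.

### Previous results

The best previous results are those of Zhang [Z], for $d=2$ and Gaussian noise. His parameter is twice ours. On a square, for $\lambda\ge C\sigma L(m)^{3/4}$, he proves

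$$(\mathbb E\Delta_p^2)^{1/2}\le C\Big\{\frac\lambda m+\frac{\sigma L(m)^{7/4}}{\sqrt{r_1r_2}}+\frac{\sigma^2L(m)^{5/2}}{\lambda r_2}\Big\} \tag{2}$$

[Z, Corollary 4.3], and the worst-case lower bound

$$c\Big\{\frac\lambda m+\frac{\sigma}{\sqrt{r_1r_2}}+\frac{\sigma^2}{\lambda r_2L(r_2)}\Big\} \tag{3}$$

[Z, Theorem 4.4]. His simultaneous bound at confidence $1-n^{-10}$ has factors $L(n)^{7/4}$ and $L(n)^{7/2}$ in the second (corner) and third (side) terms.

For $k$ rectangles of bounded aspect ratio, he bounds the mean squared error by

$$C\sigma^2\{L(n)^{5/2}(k/N)^{3/4}+L(n)^{11/2}k/N\}.$$

He proves the lower bound $c\sigma^2(k/N)^{3/4}$ for deterministic $\lambda$, and leaves the logarithmic gaps open.

Earlier, Chatterjee and Goswami [CG] obtained $C\sigma^2L(n)^9k^{5/4}N^{-3/4}$ for the ideally constrained planar estimator, and showed that the power of $N$ is optimal.

For $d\ge3$, the best amplitude-independent bound I know is that of Hütter and Rigollet [HR]. On regular partitions into $k$ cubes, it gives $\sigma^2(k/N)^{1/d}$ up to logarithms.

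### New results

With the convention $r_3=1$ when $d=2$, define

$$\kappa=\kappa(r)=L(r_2/r_3)^{3/4}+L(r_3)^{1/2},\qquad \omega=L(r_2/r_d).$$

In the plane, $\omega=1$ and $\kappa\asymp L(r_2)^{3/4}$.

**Theorem 1 (elementwise error).** Assume (1).

(a) Let $s\ge0$, $K=\kappa+s$ and $\lambda\ge C_0\sigma K$. With probability at least $1-Ce^{-s^2}$,

$$|\Delta_p|\le C\omega\Big\{\frac\lambda m+\frac{\sigma K}{\sqrt{r_1r_2}}+\frac{\sigma^2K^2}{\lambda r_2}\Big\}.$$

With probability at least $1-CL(m)e^{-s^2}$, this holds for all such $\lambda$ simultaneously.

(b) For every $\lambda>0$,

$$(\mathbb E\Delta_p^2)^{1/2}\le C\omega\Big\{\frac\lambda m+\frac{\sigma\kappa}{\sqrt{r_1r_2}}+\frac{\sigma^2\kappa^2}{\lambda r_2}+\frac{\sigma e^{-c(\lambda/\sigma)^{4/3}}}{r_3}+\sigma e^{-c(\lambda/\sigma)^2}\Big\}.$$

In the range of (2), the exponential terms are absorbed by $\lambda/m$. Thus the factors $L(m)^{7/4}$ and $L(m)^{5/2}$ become $L(r_2)^{3/4}$ and $L(r_2)^{3/2}$. Within bounded distance of the boundary, this matches (3) up to a constant.

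Taking $s=CL(n)^{1/2}$ in (a) also improves the simultaneous bound, whose factors become at most $L(n)^{3/4}$ and $L(n)^{3/2}$.

For the global risk, set

$$\Lambda_2(\mu)=\mu^{1/4},\qquad \Lambda_3(\mu)=L(\mu)^{3/4},\qquad \Lambda_d(\mu)=L(\mu)^{1/2}\quad(d\ge4).$$

**Theorem 2 (exact order of the risk).** Let $\mu=(N/k)^{1/d}$.

(a) Assume (1). Suppose $\theta$ is constant on each of $k$ boxes partitioning $[n]^d$, all of aspect ratio at most $A$. For a suitable constant $C_*$ and $\lambda=C_*\sigma\Lambda_d(\mu)$,

$$\frac1N\mathbb E\|\Delta^\lambda\|_2^2\le CA^{d-1}\sigma^2\frac{\Lambda_d(\mu)^2}{\mu^2}.$$

The same bound holds for least squares under the constraint $\mathrm{TV}(x)\le\mathrm{TV}(\theta)$.

(b) Suppose the noise is Gaussian and $[n]^d$ is partitioned into $k\ge2^d$ equal cubes. There is a signal, constant on each cube, for which

$$\frac1N\mathbb E\inf_{\lambda>0}\|\Delta^\lambda\|_2^2\ge c\sigma^2\frac{\Lambda_d(\mu)^2}{\mu^2}.$$

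These are the rates stated in the abstract. For $d=2$, all logarithms disappear. For $d\ge3$, the exponent of $k/N$ doubles.

**Theorem 3 (the corner term is exact).** Let $d=2$ and let the noise be Gaussian. Let $R$ be a square of side $m$ that does not touch the boundary of the grid. If

$$\lambda\ge C\sigma\max\big\{L(m)^{3/4},\ L(r_2)^{7/4}\sqrt{r_1/r_2}\big\},$$

then

$$\sup_{\theta\text{ constant on }R}(\mathbb E\Delta_p^2)^{1/2}\asymp\frac\lambda m+\frac{\sigma L(r_2)^{3/4}}{\sqrt{r_1r_2}}.$$

**Corollary 4.** Let $\Pi$ be the projection onto the cone of $n\times n$ matrices that are nonincreasing in both indices. For standard Gaussian noise,

$$\mathbb E\|\Pi\varepsilon\|_2^2\asymp L(n)^{7/2}.$$

This quantity is the statistical dimension of the bivariate isotonic cone. The published bounds I know are $O(\log^8n)$ [CGS] and $\Omega(\log^2n)$ [HWCS].

I do not determine the optimal power of $L(r_2)$ in the side term, or the optimal elementwise logarithms when $d\ge3$. Neither affects Theorem 2.

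**Method.** Following [Z], we sum the optimality equations over level sets inside nested boxes and count boundary edges along lines. We replace the global noise statistic of [Z] by local statistics on a Whitney decomposition. We also retain a perimeter term, which permits a De Giorgi iteration with no logarithmic loss in the plane.

## 2. Preliminaries

By scaling, take $\sigma=1$. Write $f(S)=\sum_{v\in S}f_v$. Let $P_i(S)$ count the edges of $\mathbb Z^d$ in direction $i$ with exactly one endpoint in $S$, and put $P=\sum_iP_i$.

### Solutions

Call $u:U\to\mathbb R$ a *solution* on a finite set $U\subset\mathbb Z^d$ if there are numbers $z_{vw}=-z_{wv}\in[-1,1]$, on the lattice edges meeting $U$, such that

$$u_v=\varepsilon_v-\lambda\sum_{w\sim v}z_{vw},\qquad z_{vw}=1\ \text{ whenever }v,w\in U\text{ and }u_v>u_w.$$

Restrictions of solutions are solutions. For $v\in U$ and $S\subseteq U$,

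$$|u_v|\le|\varepsilon_v|+2d\lambda,\qquad u(S)=\varepsilon(S)-\lambda\sum_{\substack{v\in S,\ w\notin S\\ v\sim w}}z_{vw}. \tag{4}$$

By the optimality conditions, $\Delta$ is a solution on each box where $\theta$ is constant. Here $z_{vw}$ is a subgradient of the absolute value at $\hat\theta_v-\hat\theta_w$, and $z=0$ on edges leaving the grid. Formula (4) holds for $\Delta$ on the whole grid.

We prove Theorem 1 for arbitrary measurable solutions on $R$.

### Geometric inequalities

The Loomis–Whitney inequality, and its planar case summed over slices, give

$$|S|^{d-1}\le\prod_i\frac{P_i(S)}2,\qquad |S|\le\frac{P_1(S)P_2(S)}4. \tag{5}$$

Let $g$ be supported in a box $B$ with sides $a_i$. Write $\|\nabla_ig\|_1$ for its variation in direction $i$ on the whole lattice, and $\|\nabla_ig\|_{1,B}$ for its variation on edges inside $B$. If $\bar g_B$ is its mean on $B$, then

$$a_i\|\nabla_ig\|_1\le2a_i\|\nabla_ig\|_{1,B}+2\|g\|_1,\qquad \sum_{v\in B}|g_v-\bar g_B|\le\sum_ia_i\|\nabla_ig\|_{1,B}. \tag{6}$$

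For the first inequality, compare the two end values of a line with any value on that line, then average. For the second, average in one coordinate at a time.

### Probabilistic inputs

Besides Gaussian concentration and Sudakov's inequality, we use two published results.

**Ding–Wirth.** For standard Gaussian noise on $[a]^j$, put

$$G_j(a)=\max_{\emptyset\ne S\subseteq[a]^j}\frac{|\varepsilon(S)|}{P(S)}.$$

Then

$$\mathbb EG_2(a)\asymp L(a)^{3/4}. \tag{7}$$

See [DW, Theorem 1.6 and Proposition 2.2], and [Z, Lemma B.3] for this formulation. The upper bound originates in work of Leighton, Shor and Talagrand on matchings.

**Talagrand's comparison theorem** [V, Theorems 8.5.5 and 8.6.1]. Assume (1), let $\mathcal T$ be a finite set of vectors, and let $\xi$ be standard Gaussian. With probability at least $1-2e^{-s^2}$,

$$\max_{a\in\mathcal T}|\langle a,\varepsilon\rangle|\le C\Big(\mathbb E\max_{a\in\mathcal T}|\langle a,\xi\rangle|+s\max_{a\in\mathcal T}\|a\|_2\Big). \tag{8}$$

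We also need

$$\mathbb EG_3(a)\le CL(a)^{1/2}. \tag{9}$$

This follows from a flow argument in the spirit of [HR]. Since $\mathbb Z^3$ is transient, it carries a square-summable unit flow $\chi$ from $0$ to infinity. The flow $f=\sum_{v\in[a]^3}\varepsilon_v\chi(\cdot-v)$ has centered Gaussian edge values of bounded variance. Its flux out of $S\subseteq[a]^3$ is $\varepsilon(S)$. Hence $G_3(a)$ is at most the maximum of $|f|$ over the $O(a^3)$ edges meeting the cube, which proves (9).

## 3. Noise in an anisotropic box

For a box $B$ with sides $a_i$, define

$$T(B)=\max_{\emptyset\ne S\subseteq B}\frac{|\varepsilon(S)|}{\sum_ia_iP_i(S)}.$$

Integration over level sets shows that $T(B)$ is the best constant in

$$|\langle\varepsilon,g\rangle|\le T(B)\sum_ia_i\|\nabla_ig\|_1$$

for functions $g$ supported in $B$.

**Lemma 5.** If the sides $a_1\ge\dots\ge a_d$ are powers of two, then with probability at least $1-2e^{-s^2}$,

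$$\sqrt{a_1a_2}\,T(B)\le C(\kappa(a)+s).$$

*Proof.* By (5), $\sqrt{a_1a_2}\,T(B)$ is a maximum of linear forms of Euclidean norm at most $1/4$. By (8), it therefore suffices to bound its mean under Gaussian noise.

First let $d\in\{2,3\}$. Tile $B$ by $a_d^d$ cells $D$ with sides $c_i=a_i/a_d$. Then

$$|D|=c_1c_2,\qquad \frac{c_i}{\sqrt{|D|}}=\frac{a_i}{\sqrt{a_1a_2}}.$$

The variables $\varepsilon(D)/\sqrt{|D|}$ form standard Gaussian noise on a cube of side $a_d$. Let $G$ be the statistic $G_d(a_d)$ of this noise.

Let $g$ be supported in $B$. The difference of its means on adjacent cells is an average of differences $g(v+c_i\mathbf e_i)-g(v)$. So the array of cell means, extended by zero, satisfies

$$\|\nabla_i\bar g\|_1\le \frac{c_i}{|D|}\|\nabla_ig\|_1.$$

Consequently,

$$\Big|\sum_D\varepsilon(D)\bar g_D\Big|\le G\sum_i\frac{a_i}{\sqrt{a_1a_2}}\|\nabla_ig\|_1.$$

Let $M_D\ge0$ be the best constant in

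$$\Big|\sum_{v\in D}\varepsilon_v(g_v-\bar g_D)\Big|\le M_D\sum_i\frac{c_i}{\sqrt{|D|}}\|\nabla_ig\|_{1,D}.$$

Adding these estimates gives

$$\sqrt{a_1a_2}\,T(B)\le G+\max_DM_D.$$

If $d=2$, each cell is an interval. By summation by parts, $M_D$ is at most $2c_1^{-1/2}$ times the largest absolute partial sum of its noise. The reflection inequality gives $\mathbb E\max_DM_D\le CL(a_2)^{1/2}$. Together with (7), this proves the planar case.

If $d=3$, regard each cell as a planar box. Applying (6) to $(g-\bar g_D)\mathbf 1_D$ gives $M_D\le C\sqrt{c_1c_2}\,T(D)$. The planar case and a union bound give

$$\mathbb E\max_DM_D\le C\{L(a_2/a_3)^{3/4}+L(a_3)^{1/2}\}.$$

Now use (9).

If $d>3$, split $B$ into at most $a_3^{d-3}$ slices parallel to the first three directions. Then $T(B)$ is at most the largest of their three-dimensional statistics. Taking this maximum adds at most $CL(a_3)^{1/2}$ to the normalized mean. ∎

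## 4. A deterministic estimate

Let $W=2^{J+1}-2\ge6$, with $J$ an integer. On $Q=[W]^d$, put

$$\rho_i(v)=\min(v_i,W+1-v_i).$$

Split each half of $[W]$ into the intervals on which this distance lies in $[2^j,2^{j+1})$, for $0\le j<J$. Products of these intervals are called *Whitney boxes*. On a Whitney box with sides $a_i$, we have $a_i\le\rho_i<2a_i$.

Fix powers of two $1\le b_i\le W/4$, and set

$$\Omega=\{v\in Q:\rho_i(v)\ge b_i/2\text{ for all }i\},\qquad \mathsf b=\prod_ib_i,\qquad \tau_0=\lambda/W.$$

The set $\Omega$ is a union of Whitney boxes.

**Proposition 6.** Let $\tau:\Omega\to(0,\tau_0]$ be a coordinatewise nonincreasing function of $(\rho_1,\dots,\rho_d)$. Suppose that

$$T(B)\le\tau(v)/4\quad\text{for every Whitney box }B\subseteq\Omega\text{ and every }v\in B. \tag{10}$$

For $q\ge2$, put $\|\tau\|_q=(\mathsf b^{-1}\sum_\Omega\tau^q)^{1/q}$. If $u$ is a solution on $Q$ and $\rho_i(p)\ge b_i$ for all $i$, then

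$$|u_p|\le9d\tau_0+Cq\|\tau\|_q.$$

*Proof.* By sign symmetry, it suffices to bound $u_p$ from above.

**Step 1: a weighted perimeter.** Put $w_i(v)=\tau(v)\rho_i(v)$, so that $w_i\le\lambda/2$. For $S\subseteq\Omega$, define

$$\mathcal P_\tau(S)=\sum_i\sum_{v\in S}\sum_\pm w_i(v)\mathbf 1\{v\pm\mathbf e_i\notin S\}.$$

Apply (10) and the first inequality in (6) to each $\mathbf 1_{S\cap B}$. Summing over Whitney boxes gives

$$\varepsilon(S)\le\tfrac12\mathcal P_\tau(S)+\tfrac d2\tau_0|S|. \tag{11}$$

**Step 2: a level-set inequality.** Fix $t\ge9d\tau_0$. For $x\in[1/2,1]$, let

$$h_i=\lceil xb_i\rceil,\qquad R_x=\{v\in Q:\rho_i(v)\ge h_i\text{ for all }i\},\qquad S_x=\{v\in R_x:u_v>t\}.$$

Every side of $R_x$ exceeds $W/2$. On each edge from $S_x$ to $R_x\setminus S_x$, we have $z=1$.

Consider a maximal interval $I$ of $S_x$ in direction $i$, with endpoints $v,v'$, possibly equal. We bound the contribution of its two outgoing edges in that direction to $\mathcal P_\tau(S_x)-\lambda\sum z$, where the sum runs over edges leaving $S_x$.

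- If neither edge leaves $R_x$, the contribution is $w_i(v)+w_i(v')-2\lambda\le0$.
- If exactly one leaves $R_x$, say at $v$, the contribution is at most $w_i(v)+w_i(v')$. Here $h_i=\rho_i(v)\le\rho_i(v')\le h_i+|I|$, so $\tau(v')\le\tau(v)$. The contribution is therefore at most $2w_i(v)+\tau_0|I|$.
- If both leave $R_x$, then $|I|>W/2$. The contribution is at most $w_i(v)+w_i(v')+4\tau_0|I|$.

Sum over all intervals and directions, and use (4), (11) and $u(S_x)\ge t|S_x|$. Since $t-\frac92d\tau_0\ge t/2$, we obtain

$$t|S_x|+\mathcal P_\tau(S_x)\le4\sum_ib_i\sum_{v\in S_x}\tau(v)\mathbf 1\{\rho_i(v)=\lceil xb_i\rceil\}. \tag{12}$$

Let $V(x)=|S_x|/\mathsf b$, a nonincreasing function. For fixed $v$ and $i$, the indicator in (12) is nonzero on a set of $x$ of length at most $1/b_i$. Integrating over $[x_0,x_1]\subseteq[1/2,1]$ and using Hölder's inequality gives

$$t(x_1-x_0)V(x_1)\le4d\|\tau\|_qV(x_0)^{1-1/q}. \tag{13}$$

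The constant function $\tau_0$ also satisfies the hypotheses, so (12) holds for it. By (5) and the arithmetic–geometric mean inequality,

$$\mathcal P_{\tau_0}(S_x)\ge\frac{\tau_0}2\sum_ib_iP_i(S_x)\ge d\tau_0\mathsf b\,V(x)^{1-1/d}.$$

The same integration now gives

$$(x_1-x_0)V(x_1)^{1-1/d}\le4V(x_0). \tag{14}$$

**Step 3: the level set is small.** Put

$$Y=\sup_{0<h\le1/2}hV(\tfrac12+h)^{1/q}<\infty.$$

Apply (13) with $x_1=\frac12+h$ and $x_0=\frac12+(1-\frac1q)h$. Since $(1-1/q)^{1-q}\le e$,

$$h^qV(\tfrac12+h)\le\frac{4edq\|\tau\|_q}{t}\,Y^{q-1}.$$

Hence $Y\le4edq\|\tau\|_q/t$. For $\eta\in(0,1)$, the choice

$$t=9d\tau_0+16edq\|\tau\|_q/\eta$$

therefore gives $V(3/4)\le\eta$.

**Step 4: the level set is empty.** Choose $\eta=\eta(d)$ so small that $(32\eta)^{d/(d-1)}\le2^{-d}\eta$. Put $V_j=V(1-2^{-j-2})$. By (14),

$$V_{j+1}\le(2^{j+5}V_j)^{d/(d-1)}.$$

Induction gives $V_j\le\eta2^{-dj}$. Thus $V(1)=0$. Since $p\in R_1$, we conclude that $u_p\le t$. ∎

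## 5. Proof of Theorem 1

Let $u$ be a solution on $R$. Label the coordinates so that the distance in direction $i$ is $r_i$.

### Part (a)

Put

$$t_*=\frac\lambda m+\frac K{\sqrt{r_1r_2}}+\frac{K^2}{\lambda r_2}.$$

If $\lambda<6C_0t_*$, then (4) gives $|u_p|\le C\lambda\le Ct_*$ on the event $|\varepsilon_p|\le2s$. This event has probability at least $1-2e^{-s^2}$.

Otherwise, choose $W=2^{J+1}-2\ge6$ with

$$C_0t_*\le\tau_0:=\lambda/W\le3C_0t_*.$$

Then $W\le m$. There is a cube $Q\subseteq R$ of side $W$ in which $\rho_i(p)=\min(r_i,W/2)$. To construct it, place each coordinate interval against the nearer face if $r_i\le W/2$, and otherwise put $p_i$ in a middle position.

Let $b_i$ be the largest power of two not exceeding $\min(r_i,W/4)$. Then $b_1\ge\dots\ge b_d$ and

$$\kappa(b)\le C\kappa,\qquad b_2/b_d\le2r_2/r_d,\qquad 64b_1b_2\ge\min(r_1r_2,Wr_2,W^2).$$

Taking $C_0\ge1$, we have

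$$\tau_0^2r_1r_2\ge C_0K^2,\qquad \tau_0^2Wr_2=\tau_0\lambda r_2\ge C_0K^2,\qquad \tau_0^2W^2=\lambda^2\ge C_0K^2.$$

Therefore

$$\tau_0\ge\frac{\sqrt{C_0}}8\,\frac K{\sqrt{b_1b_2}}. \tag{15}$$

On $\Omega$, define

$$\pi(v)=\frac{4\max_{i\ne j}\rho_i(v)\rho_j(v)}{b_1b_2}\ge1,\qquad \tau(v)=\tau_0\pi(v)^{-1/4}.$$

*Verification of (10).* A Whitney box $B\subseteq\Omega$ has sorted sides $a_i\ge b_i/2$. Say that it has level $j\ge0$ if $4a_1a_2=2^jb_1b_2$. For such a box, $a_2,\dots,a_d\le2^jb_2$, and $a_1$ is determined by $a_2$. Hence there are at most $C(2^jb_2)^{d-1}$ boxes of level $j$.

Apply Lemma 5 to each of them, with $s_j^2=s^2+d\log(2^jb_2)$. The total failure probability over all levels is at most $Ce^{-s^2}$. Since $L(b_2)^{1/2}\le\kappa(b)$,

$$\kappa(a)+s_j\le C(K+j)\le CK2^{j/4}.$$

Also, $\pi\le2^{j+2}$ on $B$. Outside the failure event, all these boxes therefore satisfy

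$$T(B)\le\frac{C_1K}{\sqrt{b_1b_2}}\,\pi(v)^{-1/4}\qquad(v\in B), \tag{16}$$

where $C_1$ is independent of $C_0$. For large $C_0$, (15) and (16) imply (10).

*The norm of $\tau$.* If $v\in\Omega$ and $\pi(v)\le X$, its largest distance is at most $Xb_1/2$, and all its other distances are at most $Xb_2/2$. There are at most $CX^db_1b_2^{d-1}$ such vertices. Take $q=4(d+1)\omega$ and sum over dyadic ranges of $\pi$. This gives

$$\|\tau\|_q\le\tau_0\{C(b_2/b_d)^d\}^{1/q}\le C\tau_0.$$

Proposition 6 now yields $|u_p|\le C\omega t_*$.

The event (16) depends on $\lambda$ only through $W$, which has at most $CL(m)$ possible values. A union bound proves the simultaneous statement.

### Part (b)

For bounded $\lambda$, the claim follows from (4). For large $\lambda$, choose a small constant $c_1$ and put

$$H=\big\lfloor\min\{r_3e^{c_1\lambda^{4/3}},e^{c_1\lambda^2}\}\big\rfloor.$$

Restrict $u$ to $R'=R\cap\{v:\|v-p\|_\infty<H\}$. The parameters of this box satisfy

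$$r_i'=\min(r_i,H),\quad m'\ge\min(m,H),\quad \kappa'\le\kappa,\quad\omega'\le\omega.$$

Moreover,

$$\kappa'\le(1+c_1\lambda^{4/3})^{3/4}+(1+c_1\lambda^2)^{1/2}\le\frac{\lambda}{2C_0}.$$

So part (a) applies on $R'$ for $0\le s\le\lambda/(2C_0)$. Integrate its tail bound over this range. On the remaining event, of probability at most $Ce^{-c\lambda^2}$, use (4) and Cauchy–Schwarz. We obtain

$$(\mathbb Eu_p^2)^{1/2}\le C\omega\Big\{\frac\lambda{m'}+\frac{\kappa'}{\sqrt{r_1'r_2'}}+\frac{\kappa'^2}{\lambda r_2'}\Big\}+Ce^{-c\lambda^2}.$$

The first term in braces is at most $\lambda/m+\lambda/H$. The third is at most $\kappa^2/(\lambda r_2)+\lambda/H$. The second is at most $\kappa/\sqrt{r_1r_2}$ if $r_1\le H$. If $r_1>H$, it is the geometric mean of $\lambda/H$ and the third term. Finally,

$$\lambda/H\le Ce^{-c\lambda^{4/3}}/r_3+Ce^{-c\lambda^2}.$$

This proves (b). ∎

## 6. Proof of Theorem 2

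### Upper bound

Let $\lambda\ge1$, and suppose $\theta$ is constant on a cube $Q$ of side $m$. We claim that $\sum_{p\in Q}\mathbb E\Delta_p^2\le C\Phi(m)$, where, with $\ell=L(m)$,

$$\Phi(m)=\begin{cases}\lambda^2+m\lambda^{-2}+m^2e^{-c\lambda^{4/3}},&d=2,\\ m(\lambda^2+\ell^3\lambda^{-2})+m^3e^{-c\lambda^{4/3}},&d=3,\\ m^{d-2}(\lambda^2+\ell^3\lambda^{-4})+m^de^{-c\lambda^2},&d\ge4.\end{cases}$$

We square Theorem 1(b) and sum. Each sorted distance vector belongs to at most $2^dd!$ vertices.

For $d=2$, the side terms contribute at most

$$Cm\lambda^{-2}\sum_{r\ge1}L(r)^3r^{-2}\le Cm\lambda^{-2}.$$

The corner terms contribute at most $C\ell^{7/2}\le C\sqrt m\le C(\lambda^2+m\lambda^{-2})$. The other terms are immediate.

For $d\ge3$, we have $\kappa^2\le4\omega^2\ell$. For fixed $r_2$, the sum of $\omega^6$ over $r_3,\dots,r_d$ is at most $Cr_2^{d-2}$. The first three terms thus contribute at most

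$$C\sum_{r_2\le r_1\le m}r_2^{d-2}\Big(\frac{\lambda^2}{m^2}+\frac\ell{r_1r_2}+\frac{\ell^2}{\lambda^2r_2^2}\Big)\le Cm^{d-2}\Big(\lambda^2+\ell+\frac{\ell^{2+\mathbf 1\{d=3\}}}{\lambda^2}\Big).$$

By the weighted arithmetic–geometric mean inequality, this is at most $C\Phi(m)$.

The bound $\sum_p\omega^2\le Cm^d$ handles the fifth term, and also the fourth when $d=3$. When $d\ge4$, the fourth contributes at most

$$Ce^{-c\lambda^{4/3}}\ell^2m^2\sum_{r\le m}r^{d-5}\le C\lambda^{-4}\ell^3m^{d-2}.$$

This proves the claim.

A partition box with shortest side $m_j$ is covered by at most $(2A)^{d-1}$ cubes of side $m_j$ contained in it. We have

$$\sum_jm_j^d\le N=k\mu^d,\qquad \Phi(m)\le C\Phi(\mu)\{1+(m/\mu)^d\}.$$

Hence

$$\frac1N\mathbb E\|\Delta\|_2^2\le CA^{d-1}\frac{\Phi(\mu)}{\mu^d}.$$

For $\lambda=C_*\Lambda_d(\mu)$ with $C_*$ large, $\Phi(\mu)\le C\Lambda_d(\mu)^2\mu^{d-2}$. This proves the bound for the penalized estimator.

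For the constrained estimator $\tilde\theta$, we use the standard subgradient comparison (cf. [OH]). Let $\Delta^{(M)}$ be the penalized error for the signal $M\theta$, with the same noise. By (4), for large $M$ the fit has the correct sign on every jump of $\theta$. Thus $\varepsilon-\Delta^{(M)}\in\lambda\,\partial\mathrm{TV}(\theta)$. The projection inequality and the constraint give

$$\|\tilde\theta-\theta\|_2^2\le\langle\varepsilon,\tilde\theta-\theta\rangle\le\langle\Delta^{(M)},\tilde\theta-\theta\rangle.$$

Therefore $\|\tilde\theta-\theta\|_2\le\liminf_M\|\Delta^{(M)}\|_2$. Fatou's lemma completes (a).

### Lower bound

The cubes have side $m=\mu$. As in [Z], let $\theta$ be a checkerboard with values $0$ and $M$, with at least half the cubes equal to zero.

If $\|\Delta^\lambda\|_\infty\ge M/2$, the squared error is at least $M^2/4$. Otherwise, $z=-1$ on every grid edge leaving a zero cube $Q$. In this second case, we will show that

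$$\sum_{v\in Q}(\Delta_v^\lambda)^2\ge X_Q,$$

where $X_Q$ is a bounded random variable that does not depend on $\lambda$ or $M$, and

$$\mathbb EX_Q\ge c\Lambda_d(m)^2m^{d-2}.$$

Summing over zero cubes and taking $M$ large then proves (b).

At least one face of $Q$ in each direction borders another cube. By (4),

$$\Delta(Q)\ge\varepsilon(Q)+\lambda m^{d-1}. \tag{17}$$

For bounded $m$, take $X_Q=m^{-d}\mathbf 1\{\varepsilon(Q)\ge1\}$. Assume now that $m$ is large.

Set $\lambda_0=c_0\Lambda_d(m)$ with $c_0$ small. Put $j=1$ if $d=2$, $j=2$ if $d=3$, and $j=d$ if $d\ge4$. Intersect $Q$ with $d-j$ of its faces, in distinct directions, that border other cubes. This gives a $j$-dimensional cube $F$. Let $P_F$ denote perimeter in the $j$-dimensional lattice containing $F$, and define

$$Z=\max_{S\subseteq F}\{\varepsilon(S)-\lambda_0P_F(S)\}\ge0.$$

At a vertex of $F$, each normal direction has one edge with $z=-1$ and another with $z\le1$. So (4) gives

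$$\Delta(S)\ge\varepsilon(S)-\lambda P_F(S)\qquad(S\subseteq F).$$

Use this when $\lambda\le\lambda_0$, and use (17) when $\lambda>\lambda_0$. By Cauchy–Schwarz, we may take

$$X_Q=\min\big\{\lambda_0^2m^{d-2}\mathbf 1\{\varepsilon(Q)\ge0\},\ Z^2/m^j\big\}.$$

It suffices to prove

$$(\mathbb EZ)^2/m^j\ge c\lambda_0^2m^{d-2}. \tag{18}$$

Indeed, $Z$ is $m^{j/2}$-Lipschitz in the noise, so $\operatorname{Var}Z\le m^j$. The right side of (18) tends to infinity. Chebyshev's inequality then gives $\mathbb P(Z\ge\mathbb EZ/2)\ge3/4$. With probability at least $1/4$, this event and $\{\varepsilon(Q)\ge0\}$ both occur, giving the required bound on $\mathbb EX_Q$.

Perimeter is subadditive, so $Z$ is at least the sum of the corresponding maxima over any disjoint tiles in $F$.

- **$d=2$.** Use intervals $I$ of length $\lceil\lambda_0^2\rceil$. Each contributes at least $\mathbb E(\varepsilon(I)-2\lambda_0)_+\ge c\lambda_0$. Hence $\mathbb EZ\ge cm/\lambda_0$, and $(\mathbb EZ)^2/m\ge c\sqrt m$.

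- **$d=3$.** Use squares of side $a=\lceil m^{1/8}\rceil$. On each, let $G^+=\max_{S\ne\emptyset}\varepsilon(S)_+/P_F(S)$. By symmetry and (7), $\mathbb EG^+\ge\frac12\mathbb EG_2(a)\ge2\lambda_0$ for small $c_0$. The tile contributes at least $G^+-\lambda_0$. Hence $\mathbb EZ\ge c\lambda_0m^{7/4}$, and $(\mathbb EZ)^2/m^2\ge c\lambda_0^2m^{3/2}$.

- **$d\ge4$.** Use single vertices. For small $c_0$ and large $m$, we have $\mathbb E(\varepsilon_v-2d\lambda_0)_+\ge m^{-1/2}$. Hence $(\mathbb EZ)^2/m^d\ge m^{d-1}$.

Each case gives (18). ∎

## 7. Proofs of Theorem 3 and Corollary 4

In this section, $d=2$ and the noise is standard Gaussian. A *lower set* of a rectangle is a subset closed under decreasing either coordinate within the rectangle.

### Fluctuations of lower sets

The next lemma is a Gaussian analogue of Shor's lower bound for up-right matching [S]. The proof combines a triangle construction, as in [S, DW], with Talagrand's recursive use of Sudakov's inequality.

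**Lemma 7.** For integers $a\ge b\ge1$, the maximum over lower sets of $[a]\times[b]$ satisfies

$$\mathbb E\max_S\varepsilon(S)\ge c\sqrt{ab}\,L(b)^{3/4}.$$

*Proof.* Merging groups of $\lfloor a/b\rfloor$ consecutive sites reduces the claim to $a=b$. For bounded $b$, use the empty and full sets.

Otherwise, fix a large even constant $\beta$ and set

$$J=\lfloor\tfrac12\log_\beta b\rfloor,\qquad\delta=\frac1{4\lceil\sqrt J\rceil}.$$

We build a tree of depth $J$ whose nodes are functions on $[0,1]$. The root is $h(x)=3/4-x/2$. A node at depth $j$ will be linear on each of $\beta^j$ equal intervals, with slopes in $[-1,0]\cap\delta\mathbb Z$.

Call an interval *active* if its slope is neither $-1$ nor $0$. To form a child, add or subtract on each active interval the symmetric tent with slopes $\pm\delta$ that vanishes at its ends. Each step increases $\int(h'+1/2)^2$ by at most $\delta^2$. The inactive intervals therefore have total length at most $4J\delta^2\le1/4$.

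By the Gilbert–Varshamov bound, we may retain $n_h\ge\max(2,e^{c\beta^j})$ children whose signs differ pairwise on a fixed fraction of the active intervals. Each tent has area $\delta\beta^{-2j}/4$. So these children are $c\delta\beta^{-j}$-separated in $L^1$. Every descendant of a child lies within $\delta\beta^{-j-1}$ of that child.

Let $X_h$ be the sum of the noise over the lower set $\{(i,l)\in[b]^2:l\le bh(i/b)\}$. All the functions are $1$-Lipschitz and take values in $[1/4,3/4]$, so

$$\mathbb E(X_h-X_g)^2=b^2\|h-g\|_{L^1}+O(b).$$

The error term is negligible at every scale used, since $b\delta\beta^{-J}\to\infty$.

Let $E(h)$ be the expected maximum of $X_f$ over leaves $f$ below $h$. For a child $g$, put $Y_g=\max_f(X_f-X_g)$, over leaves below $g$. Then $\mathbb EY_g=E(g)$, and

$$E(h)\ge\min_gE(g)+\mathbb E\max_gX_g-\mathbb E\max_g\{E(g)-Y_g\}.$$

By Sudakov's inequality and Gaussian concentration, the last two terms together are at least

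$$(c-C\beta^{-1/2})\,b\sqrt{\delta\beta^{-j}\log n_h}\ge c'b\sqrt\delta$$

when $\beta$ is large. Summing over levels bounds $E$ at the root from below by $c'bJ\sqrt\delta\ge cbL(b)^{3/4}$. ∎

### Comparison

We use the standard comparison principle (cf. [Z, Lemma A.1]). Suppose $(u,z)$ and $(u',z')$ are solutions on $U$ with the same noise and parameter. If $z\ge z'$ on all edges leaving $U$, then $u\le u'$.

To see this, let $S=\{u>u'\}$. Monotonicity of the subgradient of the absolute value gives $z\ge z'$ on all edges leaving $S$. By (4), $(u-u')(S)\le0$, so $S$ is empty.

For a square $Q$, let $u^Q$ be the solution with $z=-1$ on all outgoing edges. It is the TV estimator on $Q$ after adding $\lambda$ to $\varepsilon_v$ for each outgoing edge at $v$. Comparison gives

$$u^{Q'}\le u^Q\ \text{ on }Q\qquad\text{if }Q\subseteq Q'. \tag{19}$$

Each occupied row or column of a lower set has two outgoing edges, one of which has $z=-1$. Hence

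$$u^Q(S)\ge\varepsilon(S)\qquad\text{for every lower set }S\subseteq Q. \tag{20}$$

### Proof of Theorem 3

The upper bound follows from Theorem 1(b) and the assumption on $\lambda$.

For the lower bound, take $\theta=M\mathbf 1_{R^c}$. By (4), $\Delta|_R=u^R$ once $M$ is large. By dominated convergence, it suffices to bound $(\mathbb E(u_p^R)^2)^{1/2}$ from below. Translate and reflect so that $R=[m]^2$ and $p=(r_1,r_2)$, interchanging coordinates if necessary.

The bias argument is from [Z]. Let $S$ be the set where $u^R$ is smallest. Every edge leaving $S$ has $z=-1$, so

$$|S|\min u^R=\varepsilon(S)+\lambda P(S).$$

By (7), $G_2(m)\le\lambda/2$ with probability at least $1/2$. Since $P(S)\ge4|S|/m$, on this event $\min u^R\ge2\lambda/m$. Thus

$$\nu:=\mathbb E(u_p^R)_+\ge\lambda/m. \tag{21}$$

For the corner term, extend the noise independently to $\mathbb Z^2$. Let $D$ be a large integer and put

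$$Q'=[2Dm]^2,\qquad B=[Dr_1]\times[Dr_2],\qquad \ell=L(Dr_2).$$

If $v\in B$ and $v\ge p$ coordinatewise, then $R+v-p\subseteq Q'$. By (19) and translation invariance, $\mathbb E(u_v^{Q'})_+\le\nu$.

At the remaining vertices $v=(i,j)\in B$, Theorem 1(b) gives

$$\mathbb E(u_v^{Q'})_+\le C\Big\{\frac\lambda m+\frac{\ell^{3/4}}{\sqrt{ij}}+\frac{\ell^{3/2}}{\lambda\min(i,j)}\Big\}.$$

These vertices have $i<r_1$ or $j<r_2$. Summing over $B$ and using Lemma 7, (20) and (21), we obtain

$$cD\sqrt{r_1r_2}\,\ell^{3/4}\le CD^2r_1r_2\nu+C\sqrt{Dr_1r_2}\,\ell^{3/4}+\frac{CDr_1\ell^{5/2}}\lambda,$$

with constants independent of $D$.

Fix $D$ so that the second term on the right is at most a quarter of the left side. The assumption on $\lambda$, with a sufficiently large constant, does the same for the third term. Therefore

$$\nu\ge \frac{cL(r_2)^{3/4}}{\sqrt{r_1r_2}}.$$

Together with (21), this proves the theorem. ∎

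### Proof of Corollary 4

*Upper bound.* Let $x=\Pi\varepsilon$. Its Lagrange multipliers $\phi_{v,v+\mathbf e_i}\ge0$ vanish on edges where $x$ strictly decreases. Setting them to zero on edges leaving $[n]^2$, we have

$$x_v=\varepsilon_v+\sum_i(\phi_{v,v+\mathbf e_i}-\phi_{v-\mathbf e_i,v}).$$

For $\lambda\ge\max\phi$, the choice $z_{v,v+\mathbf e_i}=1-\phi_{v,v+\mathbf e_i}/\lambda$ makes $x$ a solution on $[n]^2$. The outgoing values of $z$ are $-1$ on the two sides meeting at $(1,1)$, and $+1$ on the other two. Comparison gives $x\le u^{[m]^2}$ on $[n]^2$ for every $m\ge2n$.

Let $\lambda=\sqrt m\to\infty$. Theorem 1(b) and Fatou's lemma give

$$\mathbb E(x_{ij})_+^2\le \frac{CL(n)^{3/2}}{ij}.$$

The sum over $i,j$ is at most $CL(n)^{7/2}$. Rotating the grid by $180^\circ$ and changing signs gives the same bound for the negative part.

*Lower bound.* Put $J=\lfloor\log_2(n+1)\rfloor$. For $0\le i,j<J$, let

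$$B_{ij}=[2^i,2^{i+1})\times[2^j,2^{j+1}),$$

and let $S_{ij}$ be a lower set of $B_{ij}$ with the largest noise sum. Define

$$g=\sum_{i,j}2^{-(i+j)/2}\big(\mathbf 1_{B_{ij}}+\tfrac13\mathbf 1_{S_{ij}}\big).$$

Since $4/3<\sqrt2$, this matrix is nonincreasing in both indices. Also, $\|g\|_2\le4J/3$. Projection onto a convex cone gives $\langle\varepsilon,g\rangle\le\langle\Pi\varepsilon,g\rangle$. By Lemma 7,

$$\tfrac43J\,\mathbb E\|\Pi\varepsilon\|_2\ge\mathbb E\langle\varepsilon,g\rangle\ge c\sum_{0\le i,j<J}(1+\min(i,j))^{3/4}\ge cJ^{11/4}.$$

Hence $\mathbb E\|\Pi\varepsilon\|_2^2\ge cJ^{7/2}$. ∎
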